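\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\RG}{R\Gamma}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

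\title[Homotopy groups of fiber products]{Fundamental groups and higher homotopy groups\\ of fiber products of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that, among proper and universally open morphisms, surjectivity on $\pi_1$ survives base change. We find the exact class of morphisms for which his theorem holds universally, and give a version for arbitrary morphisms. We then extend the theorem to all degrees: the \'etale homotopy type of a fiber product agrees with the homotopy fiber product in an explicit, optimal range.
\end{abstract}
\maketitle

Let $X\to S$ and $Y\to S$ be proper, universally open morphisms of connected Noetherian schemes. Koll\'ar showed in \cite[Thm.2]{kol} that $\pi_1(X)\to\pi_1(S)$ is onto iff $X\times_SX$ is connected, and that then $X\times_SY$ is connected and $\pi_1(X\times_SY)\to\pi_1(Y)$ is onto. We consider three questions that this theorem leaves open.
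\begin{itemize}
\item Which morphisms can take the place of the proper, universally open ones?
\item What is the corresponding statement for the higher homotopy groups?
\item Can a $\pi_1$-surjection $X\to Y$ be pulled back along $Z\to S$ when $Y\neq S$? This is the form in which the problem is posed at the start of \cite{kol}.
\end{itemize}

Section~\ref{sec.1} deals with the first question. Neither properness nor openness is needed. It is enough that, after every base change, connected components map onto connected components (Theorem~\ref{zero.thm}), and this cannot be weakened (Proposition~\ref{max.prop}). We call such morphisms $0$-fibrations. Theorem~\ref{any.thm} is a version with no condition on $X\to S$.

In Section~\ref{sec.2} we define $a$-fibrations for every $a\geq 0$, by a condition on cohomology over valuation rings. In characteristic $0$, a proper, flat family of local complete intersections is an $a$-fibration if its fibers are singular only in codimension $\geq a$.

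The main result is Theorem~\ref{main.thm} in Section~\ref{sec.3}. For an $a$-fibration $X\to S$ and a $b$-fibration $Y\to S$, the map of profinite \'etale homotopy types
$$
|X\times_SY|\to |X|\times_{|S|}|Y|
$$
is $(a+b+1)$-connected, provided that $a+b\leq 1$, or both morphisms are proper, or the characteristic is $0$. Koll\'ar's theorem follows from the statement on $\pi_0$ for $a=b=0$. The next case answers the third question (Corollary~\ref{rel.cor}). The bound is optimal for all $a,b$ (Example~\ref{quadric.exmp}) and the conclusion characterizes $a$-fibrations (Proposition~\ref{conv.prop}). Without the proviso the statement is false, already for $a=b=1$ (Example~\ref{wild.exmp}).

The closest earlier work is \cite{kol}; the use of triple products and equivalence relations in Section~\ref{sec.1} is adapted from it. For smooth curves see also \cite{bp}, and for connectedness over $S=\PP^n$ see \cite{fh}. K\"unneth formulas for \'etale homotopy types over a field are proved in \cite{hhw}. Morphisms whose geometric fibers are homotopy fibers, the analog of $a=\infty$, are studied by Friedlander \cite{fri} and by Holzschuh, Schmidt and Stix \cite{hss}. Here both factors may degenerate, and the point is that their ranges add, with one degree to spare. The same number $a+b+1$ occurs in the local theorem of Sebastiani and Thom \cite{st}.

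Throughout, $S$ is Noetherian. Apart from spectra of valuation rings and base changes to them, $S$-schemes are of finite type; they need not be separated. We write $X_T:=X\times_ST$. Connected schemes are nonempty, and {\it clopen} means closed and open.

\section{Connected components of fiber products}\label{sec.1}

\begin{defn}\label{zero.defn}
A morphism $g:X\to S$ is a {\it $0$-fibration} if, for every connected $S$-scheme $T$, every connected component of $X_T$ maps onto $T$. Equivalently, every $X_T\to T$ sends clopen sets to clopen sets. This class is closed under base change, composition and restriction to clopen subsets of $X$. It contains
\begin{enumerate}
\item proper, universally open morphisms,
\item universally submersive morphisms with geometrically connected fibers, such as the blow-up of a point of $\Aff^2$,
\item morphisms for which every connected component of every geometric fiber meets a section, such as $xy:\Aff^2\setminus\{0\}\to\Aff^1$, and
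\item morphisms of complex varieties that have the path lifting property.
\end{enumerate}
Following \cite{kol}, a morphism of connected schemes is {\it $\pi_1$-surjective} if it is onto on \'etale fundamental groups, that is, if connected finite \'etale covers have connected pull-backs.
\end{defn}

\begin{thm}\label{zero.thm}
Let $g:X\to S$ be a $0$-fibration of connected schemes. Then the image $G_X$ of $\pi_1(X)\to\pi_1(S)$ is open and, for every $0$-fibration $Y\to S$ with $Y$ connected,
$$
\pi_0(X\times_SY)\cong G_X\backslash\pi_1(S)/G_Y.
$$
Furthermore, writing $X^n_S$ for the $n$th fiber power, the following are equivalent.
\begin{enumerate}
\item $G_X=\pi_1(S)$.
\item $X^2_S$ is connected.
\item Some $X^n_S$ with $n\geq 2$ is connected.
\item $\sup_n\#\pi_0(X^n_S)<\infty$.
\item $X_Y$ is connected whenever $Y$ is connected and $Y\to S$ is a $0$-fibration.
\item For all such $Y$, the scheme $X_Y$ is connected and $X_Y\to Y$ is $\pi_1$-surjective.
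\end{enumerate}
\end{thm}

Since $g$ need not have a Stein factorization, we cannot reduce to finite morphisms as in \cite{kol}. We use valuation rings and descent instead.

\begin{say}[Test schemes and the h-topology]\label{h.say}
A {\it test scheme} is the spectrum $V$ of a valuation ring with algebraically closed fraction field, together with a morphism $V\to S$. Fields are allowed. A test scheme is strictly henselian. Its points, their closures and its localizations are again test schemes.

Every specialization in a Noetherian scheme is realized by a test scheme, and also by a discrete valuation ring. A subset of a Noetherian scheme that is stable under specialization and generalization is clopen.

The h-topology on $S$-schemes is generated by Zariski covers and universally submersive morphisms. We use three facts about it.
\begin{enumerate}
\item A morphism is universally submersive iff it is submersive after every base change to a discrete valuation ring \cite[Thm.2.8]{rydh}.
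\item Finite \'etale covers satisfy effective h-descent \cite[Sec.5]{rydh}. Thus they are the same as locally constant h-sheaves of finite sets.
\item For an h-sheaf $E$ and a test scheme $V$ set $E_V:=\varinjlim E(T)$, the limit being over all factorizations $V\to T\to S$. These stalks form a conservative family of points of the h-topos \cite{gk}.
\end{enumerate}
\end{say}

\begin{lem}\label{val.lem}
The following are equivalent.
\begin{enumerate}
\item $X\to S$ is a $0$-fibration.
\item For every test scheme $V$, every nonempty clopen subset of $X_V$ maps onto $V$.
\item The same holds whenever $V$ is the spectrum of a discrete valuation ring.
\end{enumerate}
A surjective $0$-fibration is universally submersive.
\end{lem}

Proof. A clopen subset of $X_V$ comes from a clopen subset of $X_T$ for some factorization $V\to T\to S$ with $T$ connected and of finite type. So (1) implies (2) and (3). Conversely, each of (2) and (3) shows that the image of a clopen subset of $X_T$ is stable under specialization and generalization.

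If $X\to S$ is also surjective and $V$ is as in (3), then the generic fiber of $X_V$ is nonempty and open, hence not closed by (3). Thus $X_V\to V$ is submersive and (\ref{h.say}.1) applies. \qed

\begin{lem}\label{quot.lem}
Let $Y\to S$ be a $0$-fibration and $R\subset Y\times_SY$ a clopen equivalence relation. Then, h-locally on $S$, the scheme $Y$ is the disjoint union of the $R$-classes of finitely many sections. Hence the h-sheaf $Y/R$ is a finite \'etale $S$-scheme. The morphism $Y\to Y/R$ is universally submersive.
\end{lem}

Proof. Suppose that over a connected $T$ we have $r\geq 0$ sections of $Y_T$ with disjoint classes. The complement $Y'$ of these classes is clopen in $Y_T$. If it is nonempty, then $Y'\to T$ is an h-cover by Lemma~\ref{val.lem}. Over each connected component of $Y'$, the diagonal gives one more section whose class is disjoint from the others. This process stops, because the number of connected components of the geometric fibers of $Y\to S$ is bounded.

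So $Y/R$ is locally constant and finite, hence finite \'etale by (\ref{h.say}.2). Since $Y$ is clopen in $Y\times_S(Y/R)$, the surjection $Y\to Y/R$ is a $0$-fibration, and Lemma~\ref{val.lem} gives the last claim. \qed

\begin{say}[Proof of Theorem~\ref{zero.thm}]
If $g$ factors through a connected finite \'etale cover $S'\to S$, then $X$ is clopen in $X_{S'}$, so $X\to S'$ is surjective. Thus $\deg(S'/S)$ is at most the number of connected components of a geometric fiber of $g$. A closed subgroup of $\pi_1(S)$ is an intersection of open ones, hence $G_X$ is open. Let $X\to S_X\to S$ and $Y\to S_Y\to S$ be the factorizations through the covers given by $G_X$ and $G_Y$.

Let $Z\subset X\times_SY$ be clopen. Call two geometric points $y,y'$ over the same $s\to S$ equivalent if the slices $Z_y,Z_{y'}\subset X_s$ are equal. The inequivalent pairs form the image in $Y\times_SY$ of the clopen set
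$$
\bigl\{(x,y,y'): \mbox{exactly one of $(x,y)$, $(x,y')$ is in $Z$}\bigr\}\subset X\times_SY\times_SY.
$$
As $g$ is a $0$-fibration, we get a clopen equivalence relation $R$. By Lemma~\ref{quot.lem}, $Y/R$ is finite \'etale and $Z$ is the preimage of a clopen subset of $X\times_S(Y/R)$. Now $Y\to Y/R$ factors through $S_Y$. So every clopen subset of $X\times_SY$ is pulled back along the surjection $X\times_SY\to X\times_SS_Y$, and
$$
\pi_0(X\times_SY)=\pi_0(X\times_SS_Y)=G_X\backslash\pi_1(S)/G_Y.
$$

This gives (1) $\Rightarrow$ (5). Applying (5) to the connected finite \'etale covers of $Y$ gives (6), and (6) with $Y=S$ is (1). Since $X^n_S\to S$ is a $0$-fibration, (5) implies by induction that every $X^n_S$ is connected, hence (2--4) hold. If (1) fails, then $d:=\deg(S_X/S)\geq 2$ and $X^n_S$ maps onto $(S_X)^n_S$. The latter is disconnected for $n\geq 2$ and has at least $d^n/d!$ components. So (2--4) fail. \qed
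\end{say}

By Lemma~\ref{val.lem}, $0$-fibrations are preserved by all Noetherian base changes. No larger class with the same stability properties satisfies the theorem.

\begin{prop}\label{max.prop}
Let $\mathcal P$ be a class of finite type morphisms of Noetherian schemes, closed under Noetherian base change and under restriction to connected components of the source. Assume that its members satisfy (\ref{zero.thm}.2) $\Rightarrow$ (\ref{zero.thm}.5), at least for finite flat $Y\to S$. Then all members of $\mathcal P$ are $0$-fibrations.
\end{prop}

Proof. If not, then by Lemma~\ref{val.lem} there is a member $X\to V$, where $V$ is the spectrum of a discrete valuation ring and $X\neq\emptyset$ lies over a single point $v$. After extending the ring and passing to a component, $X_v$ is geometrically connected. Let $t$ be a uniformizer and $S:=\Aff^1_V$ with coordinate $u$. Then $X_S\to S$ is in $\mathcal P$ and satisfies (\ref{zero.thm}.2).

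Set $f:=t$ if $v$ is the generic point and $f:=tu-1$ otherwise. The double cover $Y:=(y^2=fy)$ of $S$ is connected, since $f$ has a zero. But $f$ is a unit on $X_S$, so $X_S\times_SY$ is disconnected. \qed

\medskip

For an arbitrary $g$, one has to strengthen $\pi_1$-surjectivity by allowing \'etale morphisms that are not finite.

\begin{thm}\label{any.thm}
For any morphism $g:X\to S$ of connected schemes, the following are equivalent.
\begin{enumerate}
\item If $g$ factors through a connected, separated, \'etale $S$-scheme $E$, then $E=S$.
\item $X_Y$ is connected whenever $Y$ is connected and $Y\to S$ is proper and universally open.
\item For all such $Y$, the scheme $X_Y$ is connected and $X_Y\to Y$ is $\pi_1$-surjective.
\end{enumerate}
\end{thm}

Proof. Passing to finite \'etale covers of $Y$ shows (2) $\Leftrightarrow$ (3).

Assume (1) and let $h:Y\to S$ be as in (2). The \'etale sheaf $h_*\FF_2$ is constructible and commutes with base change. So $T\mapsto\{\mbox{clopen subsets of }Y_T\}$ is represented by an \'etale algebraic space $E$ of finite type. Since $h$ is a $0$-fibration, two clopen subsets of $Y_T$ agree over a clopen subset of $T$. Thus $E$ is separated, hence a scheme. A clopen subset of $X_Y$ gives a morphism $X\to E$, which by (1) factors through a section. The subset therefore comes from $Y$, proving (2).

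Assume (2) and let $E$ be as in (1). We construct a finite scheme that parametrizes the subsets of the fibers of $E$. There is a finite surjection $S'\to S$ such that, over each connected component $S'_0$ of $S'$, the scheme $E$ becomes a disjoint union of open subschemes $U_j\subset S'_0$. Indeed, this holds over the absolute integral closures of the irreducible components of $S$, and descends to a finite level. For each $j$ glue two copies of $S'_0$ along $S'_0\setminus U_j$, and take the fiber product over $S'_0$ of the results. We get a finite $Y'\to S'$ which is a union of sections. Its geometric points are the pairs $(s',I)$ with $I\subset E_{s'}$, and the condition $e\in I$ defines a clopen subset of $E\times_SY'$.

Since $E\to S$ is universally open, having the same $I$ is a closed equivalence relation in $Y'\times_SY'$. A set-theoretic finite equivalence relation on a finite $S$-scheme has a geometric quotient \cite[Lem.17]{kol-quot}. We obtain a finite $Y\to S$ whose geometric points are the pairs $(s,I)$ with $I\subset E_s$, and a clopen set $Z:=\{e\in I\}\subset E\times_SY$. As $Y_{S'}\to S'$ is a union of sections, it is universally open, and so is $Y\to S$.

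Let $Y_1$ be a connected component of $Y$. By (2), either $Z$ or its complement has empty preimage in $X\times_SY_1$. The part of that set lying in $E\times_SY_1$ has clopen image in $E$, and this image misses the image of $X$. So it is empty. Thus either $I=\emptyset$ on all of $Y_1$ or $I=E_s$ on all of $Y_1$, which shows that $\#E_s\leq 1$ for every $s$. Since $E\neq\emptyset$, there are at least two components $Y_1$, and each maps onto $S$. Hence $\#E_s=1$ for every $s$, and $E=S$. \qed

\begin{say}[Topological fundamental group]
Theorem~\ref{zero.thm} also holds for the topological fundamental groups of separated $\CC$-schemes of finite type, with ``open'' replaced by ``of finite index.'' Since finite covers are algebraic, it is enough to check that the cover $\tilde S\to S(\CC)$ given by the image of $\pi_1\bigl(X(\CC)\bigr)$ is finite.

Let $T$ be a component of the normalization $S^\nu$ of $S$. A component $Z$ of $X_T$ maps to a component $T'$ of $\tilde S\times_ST$. Over a dense open $T^0\subset T$ there is a finite \'etale multisection of $Z$, and $\pi_1\bigl(T^0(\CC)\bigr)\to\pi_1\bigl(T(\CC)\bigr)$ is onto. So $T'\to T$ is finite, hence algebraic, and $Z\to T'$ is a $0$-fibration, hence surjective. Thus the image of $X(\CC)\to\tilde S$ has clopen preimage under the finite surjection $\tilde S\times_SS^\nu\to\tilde S$. It follows that $X(\CC)\to\tilde S$ is onto. The fibers of $g$ have finitely many components, so $\tilde S$ has finite degree.
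\end{say}

\section{Fibrations of higher order}\label{sec.2}

Cohomology is taken with coefficients in $\Lambda=\FF_\ell$, where $\ell$ is any prime. For a complex $K$ we write $K\geq m$ if it has no cohomology in degrees $<m$. A map of complexes is an {\it $m$-equivalence} if its cone is $\geq m$; that is, if it is bijective on $H^i$ for $i<m$ and injective on $H^m$.

\begin{defn}\label{a.defn}
Let $a\geq 0$. A morphism $X\to S$ is an {\it $a$-fibration} if, for every test scheme $V$, every point $v\in V$, every finite \'etale $X'\to X_V$ and every $\ell$, the restriction
$$
\RG(X')\to\RG(X'_v)
$$
is an $a$-equivalence. For $a=0$ this agrees with Definition~\ref{zero.defn} by Lemma~\ref{val.lem}. The property is preserved by base change and by passing to finite \'etale covers of $X$. Here are two sources of examples.

(\ref{a.defn}.1) A proper, flat morphism with geometrically reduced fibers is a $1$-fibration. Indeed, the Stein factorization of $X'\to V$ is \'etale \cite[X.1.2]{sga1}, so $\pi_0(X'_v)=\pi_0(X')$. Applying this to the covers of $X'$ gives injectivity on $H^1$.

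(\ref{a.defn}.2) Over $\QQ$, a proper, flat, local complete intersection morphism of relative dimension $d$ is an $a$-fibration if the singular loci of its fibers have dimension $\leq d-a$. By proper base change, the restriction map is a specialization map over a Noetherian base, so it can be computed over a discrete valuation ring. There the shifted complex of vanishing cycles $R\Phi(\Lambda)[d]$ is perverse \cite[Sec.2]{ill} and supported in dimension $\leq d-a$. Hence $R\Phi(\Lambda)\geq a$.
\end{defn}

\begin{lem}\label{trans.lem}
Let $X\to S$ be an $a$-fibration, $W\to V$ a morphism of test schemes over $S$, and $X'\to X_V$ finite \'etale. Then $\RG(X')\to\RG(X'_W)$ is an $a$-equivalence.
\end{lem}

Proof. First consider an extension $k\subset k'$ of algebraically closed fields. Extend the identity of $k$ to a $k$-valued place of $k'$, with valuation ring $O$. For $i\leq a$, the composite $H^i(X'_k)\to H^i(X'_O)\to H^i(X'_k)$ is the identity and the second map is injective. So the first map is bijective. Composing it with restriction to the generic point of $\spec O$ settles this case.

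In general pick $w\in W$ with image $v\in V$. By the first case, $\RG(X')\to\RG(X'_v)\to\RG(X'_w)$ is an $a$-equivalence. So is $\RG(X'_W)\to\RG(X'_w)$, and the claim follows. \qed

\medskip

For non-proper morphisms the K\"unneth formula fails over a test scheme, but it holds in the range that we need.

\begin{prop}\label{kun.prop}
Let $X\to S$ be an $a$-fibration and $Y\to S$ a $b$-fibration. Assume that both are proper or that $\ell$ is invertible on $S$. Then, for every test scheme $V$,
$$
\RG(X_V)\otimes\RG(Y_V)\to\RG(X_V\times_VY_V)
$$
is an $(a+b+1)$-equivalence.
\end{prop}

Proof. In the proper case the map is an isomorphism by proper base change. For the other case we start with some linear algebra.

\medskip
{\it Claim \ref{kun.prop}.1.} Let $K$ and $L$ be the homotopy limits of diagrams of complexes $K_1\to K_0\leftarrow K_2$ and $L_1\to L_0\leftarrow L_2$. Assume that, for $j=1,2$, the map $K\to K_j$ is an $a$-equivalence and $L\to L_j$ is a $b$-equivalence. Then $K\otimes L\to\lim_j(K_j\otimes L_j)$ is an $(a+b+1)$-equivalence.
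\medskip

To see this, let $K'_j$ and $L'_j$ be the cones of $K\to K_j$ and $L\to L_j$. Both diagrams of cones have limit $0$, so $K'_0=K'_1\oplus K'_2$ and $L'_0=L'_1\oplus L'_2$. The diagram $K_j\otimes L_j$ is filtered with quotients $K\otimes L$, $K\otimes L'_j$, $K'_j\otimes L$ and $K'_j\otimes L'_j$. The middle two have limit $0$. So the cone in question is
$$
\lim\nolimits_j(K'_j\otimes L'_j)=\bigl((K'_1\otimes L'_2)\oplus(K'_2\otimes L'_1)\bigr)[-1]\geq a+b+1,
$$
proving the claim.

Since $S$ is Noetherian, $V$ is a cofiltered limit of test schemes of finite rank. We may thus use induction on the rank. Rank $0$ is the K\"unneth formula over an algebraically closed field \cite[Cor.1.11]{del}. In higher rank we write $K:=\RG(X_V)$ as a limit as in the claim, and do the same for $Y$ and for $X\times_SY$.

In rank $1$, let $j:X_\eta\to X_V$ and $i:X_s\to X_V$ be the generic and the closed fiber. Take
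$$
K_1=\RG(X_\eta),\qquad K_2=\RG(X_s),\qquad K_0=\RG(X_s,i^*Rj_*\Lambda).
$$
Over a test scheme, $Rj_*$ preserves constructibility and commutes with external tensor products \cite[Thm.1.7]{hs}. So all three terms satisfy the K\"unneth formula, and the claim gives the result.

In rank $\geq 2$, pick $v\in V$ that is neither closed nor generic. Let $V_0:=v$, let $V_1$ be the localization at $v$ and $V_2$ the closure of $v$. By excision for \'etale cohomology \cite[Cor.4.25 and Thm.5.4]{bm}, $K$ is the limit of the $K_j:=\RG(X_{V_j})$. The claim applies by Lemma~\ref{trans.lem}. By induction, the K\"unneth maps over the $V_j$ are $(a+b+1)$-equivalences, hence so is their limit. \qed

\section{Homotopy groups of fiber products}\label{sec.3}

\begin{defn}
A space is {\it $\pi$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all finite. A {\it profinite space} is a pro-object of these; see \cite[App.E]{sag}. Limits of spaces are always homotopy limits. A map of profinite spaces is {\it $n$-connected} if all its fibers are $(n-1)$-connected. Equivalently, it is bijective on $\pi_i$ for $i<n$ and onto on $\pi_n$, at all base points. Such a map induces an $n$-equivalence on cohomology. We write $|X|$ for the profinite \'etale homotopy type of $X$, and $\pi_i(X):=\pi_i|X|$.
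\end{defn}

\begin{thm}\label{main.thm}
Let $g:X\to S$ be an $a$-fibration and $h:Y\to S$ a $b$-fibration. Assume that
\begin{enumerate}
\item $a+b\leq 1$, or
\item $g$ and $h$ are proper, or
\item $S$ is a $\QQ$-scheme.
\end{enumerate}
Set $n:=a+b+1$. Then the comparison map
$$
\kappa:|X\times_SY|\to|X|\times_{|S|}|Y|
$$
is $n$-connected. In particular, each geometric point of $X\times_SY$ gives an exact sequence
$$
\pi_n(X\times_SY)\to\pi_n(X)\times\pi_n(Y)\to\pi_n(S)\to\pi_{n-1}(X\times_SY)\to\cdots.
$$
\end{thm}

\begin{cor}\label{rel.cor}
Let $X$, $Y$, $Z$ be an $a$-, a $b$- and a $c$-fibration over $S$, such that Theorem~\ref{main.thm} applies to the pairs $(X,Z)$ and $(Y,Z)$. Let $m\leq\min\{a+c+1,b+c\}$. If an $S$-morphism $f:X\to Y$ is $m$-connected, then so is $f_Z:X_Z\to Y_Z$.

In particular, in any characteristic, let $X,Y,Z$ be $0$-fibrations and let one of $Y,Z$ be a $1$-fibration. If $f$ is $\pi_1$-surjective, then $f_Z$ is bijective on connected components and $\pi_1$-surjective on each of them.
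\end{cor}

Proof. The composite $|X_Z|\to|X|\times_{|S|}|Z|\to|Y|\times_{|S|}|Z|$ is $m$-connected. It is also $f_Z$ followed by an $(m+1)$-connected map. \qed

\medskip

Three $0$-fibrations are not enough. Take $X=S=\Aff^1_\CC$ with coordinate $t$, let $Y:=(y^2=ty)$ and $Z:=(z^2=(t-1)z)$, and let $f$ be the section $y=0$. Then $X$, $Y$ and $X_Z=Z$ are simply connected, but $Y_Z$ is a cycle of four lines.

We prove Theorem~\ref{main.thm} first for cohomology, then for fundamental groups, and finally combine the two. The group $\pi_2(S)$ contributes to the fundamental group of the target of $\kappa$, so we have to allow covers of $S$ that are stacks.

\begin{say}[Lisse covers]\label{lisse.say}
We work with h-sheaves of spaces on the category of $S$-schemes, and view $\pi$-finite spaces as constant sheaves. For a sheaf $U$, let $|U|$ be the profinite space that has the same maps to $\pi$-finite spaces as $U$. For schemes this agrees with the earlier notation, since the profinite \'etale homotopy type satisfies arc-descent, hence h-descent \cite{hhw}. In particular h-cohomology with coefficients in $\Lambda$ is \'etale cohomology.

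Let $A\to C$ be a map of $\pi$-finite spaces and $U\to C$ a morphism. Then
$$
|U\times_CA|=|U|\times_CA.
\eqno{(\ref{lisse.say}.1)}
$$
Indeed, maps from either side to a $\pi$-finite space $D$ are the lifts of $U\to C$ to the $\pi$-finite space over $C$ whose fibers are $\operatorname{Map}(A_c,D)$.

A morphism $B\to U$ is {\it lisse} if, on the members of a finite cover of $U$, it is a product with a $\pi$-finite space. Equivalently, it has the form $U\times_CA\to U$. So, for lisse $B\to U$ and any $U'\to U$,
$$
|U'\times_UB|=|U'|\times_{|U|}|B|.
\eqno{(\ref{lisse.say}.2)}
$$
A lisse morphism with discrete fibers is called finite \'etale. Objects that are lisse over a scheme are coherent, so their cohomology commutes with filtered colimits of uniformly bounded below complexes \cite[A.2.3]{sag}.

Let $B$ be lisse over $S$. A {\it point} of $B$ is a composite $V\to T\to B$, with $V$ a test scheme and $T$ an $S$-scheme. For a sheaf $E$ on $B$, a morphism of test schemes $W\to V$ gives a {\it transition map} $E_V\to E_W$. We call a sheaf of sets {\it separated} if all its transition maps are injective. A {\it local system} is a locally constant sheaf of finite dimensional $\Lambda$-vector spaces.
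\end{say}

\begin{lem}\label{sheaf.lem}
Let $E$ be a sheaf of sets on $B$.
\begin{enumerate}
\item If $E$ is separated, then the equalizer of two sections over a scheme $T$ is a clopen subscheme of $T$.
\item If all stalks are finite and all transition maps are bijective, then $E$ is finite \'etale over $B$.
\end{enumerate}
\end{lem}

Proof. Two sections of a separated sheaf agree in $E_V$ iff they agree at one point of $V$, iff they agree at all points of $V$. So the set of points of $T$ over which they agree is stable under specialization and generalization. It is thus clopen, and it is the equalizer by (\ref{h.say}.3).

For (2), lift the elements of a stalk $E_V$ to sections over a connected $T$ through which $V$ factors. By (1) they are distinct in all stalks over $T$. These stalks all have the same cardinality, so the sections trivialize $E|_T$. Such schemes $T$ cover $B$ by (\ref{h.say}.3). \qed

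\begin{prop}\label{coh.prop}
In the setting of Theorem~\ref{main.thm}, let $B\to S$ be lisse, and let $X'\to X\times_SB$ and $Y'\to Y\times_SB$ be finite \'etale. Then
$$
\RG\bigl(|X'|\times_{|B|}|Y'|\bigr)\to\RG(X'\times_BY')
$$
is an $n$-equivalence for every $\ell$.
\end{prop}

Proof. Let $g':X'\to B$ and $h':Y'\to B$ be the projections. After pulling back to a scheme $T\to B$, they become an $a$-fibration and a $b$-fibration of schemes. Set $\cK:=Rg'_*\Lambda$. Its stalks are $\cK_V=\RG(X'_V)$, so its transition maps are $a$-equivalences by Lemma~\ref{trans.lem}. For $m<a$, the stalks of $\cH^m(\cK)$ are cohomology groups of geometric fibers. They are finite in all three cases of the theorem; in the first case because $m\leq 0$. By Lemma~\ref{sheaf.lem}, $\cH^m(\cK)$ is a local system for $m<a$. It is separated for $m\leq a$.

Write $|X'|\to|B|$ as a cofiltered limit of maps $A_i\to C_i$ of $\pi$-finite spaces, and let $q_i:B\times_{C_i}A_i\to B$ be the projections. Set $\bar\cK:=\varinjlim Rq_{i*}\Lambda$. Its cohomology sheaves are filtered colimits of local systems. By (\ref{lisse.say}.1), for coherent $U\to B$ we have
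$$
\RG(U,\bar\cK)=\RG\bigl(|X'|\times_{|B|}|U|\bigr),\qquad\mbox{while}\qquad \RG(U,\cK)=\RG(X'\times_BU).
$$
Let $\cC$ be the cone of $\bar\cK\to\cK$. We need to show that $\RG(Y',\cC)\geq n$.

By (\ref{lisse.say}.2), $\RG(B',\cC)=0$ for every finite \'etale $B'\to B$. Descent along a trivializing cover then gives
$$
\RG(B,\cC\otimes N)=0
\eqno{(\ref{coh.prop}.1)}
$$
for every local system $N$. The same follows for every bounded below complex $N$ whose cohomology sheaves are filtered colimits of local systems. The next step is modeled on Quillen's Theorem~B \cite{qui}.

\medskip
{\it Claim \ref{coh.prop}.2.} We have $\cC\geq a$. The sheaf $E:=\cH^a(\cC)$ is separated, and $\Hom(N,E)=0$ for every local system $N$.
\medskip

Clearly $\cC\geq -1$. If $\cC\geq m$, then (\ref{coh.prop}.1) gives
$$
\Hom\bigl(N,\cH^m(\cC)\bigr)=H^m(B,\cC\otimes N^\vee)=0.
$$
Assume also that $m<a$ and consider the exact sequence
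$$
\cH^m(\cK)\to\cH^m(\cC)\to\cH^{m+1}(\bar\cK)\to\cH^{m+1}(\cK).
$$
The first map is $0$, since its source is a local system. Write $\cH^{m+1}(\bar\cK)$ as a filtered colimit of local systems $N_i$. As $\cH^{m+1}(\cK)$ is separated, the kernel of $N_i\to\cH^{m+1}(\cK)$ has bijective transition maps, so it is a local system. Now $\cH^m(\cC)$ is the colimit of these kernels, and each of them maps to it by $0$. Thus $\cC\geq m+1$, and by induction $\cC\geq a$. Finally, the transition maps of $\bar\cK$ are isomorphisms, so those of $\cC$ are $a$-equivalences. This proves the claim.

\medskip
{\it The case $b=0$.} By symmetry this covers (\ref{main.thm}.1). We need that every section $\sigma$ of $E$ over $Y'$ is $0$. Let $B'$ be the image of $\sigma:Y'\to E$. Over a scheme $T\to B$, it is the quotient of $Y'_T$ by an equivalence relation, which is clopen by (\ref{sheaf.lem}.1). So $B'\to B$ is finite \'etale by Lemma~\ref{quot.lem}. Then $\sigma$ comes from $H^0(B',E)=H^a(B',\cC)=0$.

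\medskip
{\it The cases (\ref{main.thm}.2--3).} Starting with $Y'$, define $\bar\cL\to\cL$ with cone $\cD$ in the same way. By the claim, $\cD\geq b$ and $E':=\cH^b(\cD)$ is separated. The map
$$
\cK\otimes\cL\to Rh'_*h'^*\cK
$$
is the K\"unneth map on stalks, hence an $n$-equivalence by Proposition~\ref{kun.prop}. The corresponding map for $\bar\cK$ is an isomorphism, by the projection formula for local systems. So $\cC\otimes\cL\to Rh'_*h'^*\cC$ is an $n$-equivalence, and it is enough to show that $\RG(B,\cC\otimes\cL)\geq n$. By (\ref{coh.prop}.1) for $N=\bar\cL$, this complex equals $\RG(B,\cC\otimes\cD)$. The latter is $\geq a+b$, and its cohomology in degree $a+b$ is $H^0(B,E\otimes E')$.

Let $\sigma$ be a section of $E\otimes E'$. For a point $V$, let $N_V\subset E_V$ be the smallest subspace such that $\sigma_V\in N_V\otimes E'_V$. Write $\sigma_V=\sum_{j=1}^re_j\otimes e'_j$ with both families linearly independent. This expression extends to a connected scheme $T$ through which $V$ factors. By (\ref{sheaf.lem}.1), both families stay linearly independent at every point $W\to T$. So the $e_j$ form a basis of every such $N_W$. The $N_V$ are therefore the stalks of a local system $N\subset E$. By the claim $N=0$, hence $\sigma=0$. \qed

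\begin{lem}\label{inj.lem}
If $X\to S$ is a $1$-fibration and $Y\to S$ is a $0$-fibration, then $\kappa$ is injective on fundamental groups.
\end{lem}

Proof. Let $G$ be a finite group. It is enough to show that every $G$-torsor $Q$ on $X\times_SY$ comes from $|X|\times_{|S|}|Y|$.

Let $\cE$ be the h-stack that sends $T$ to the groupoid of $G$-torsors on $X_T$. For $Q_1,Q_2\in\cE(T)$, the stalk of $\Isom_\cE(Q_1,Q_2)$ at $V$ is the set of sections of a finite \'etale $X'\to X_V$. These are the clopen subsets of $X'$ that have degree $1$ over $X_V$. By Lemma~\ref{trans.lem}, $X'$ and $X'_W$ have the same clopen subsets for every $W\to V$, and so do $X_V$ and $X_W$. Thus the transition maps are bijective and the stalks are finite. By (\ref{sheaf.lem}.2), $\Isom_\cE(Q_1,Q_2)$ is finite \'etale over $T$.

View $Q$ as a morphism $Y\to\cE$, and let $\cG\subset\cE$ be its essential image. The pairs $(y,y')$ with $Q_y\cong Q_{y'}$ form the image of a finite \'etale morphism to $Y\times_SY$, hence a clopen equivalence relation. By Lemma~\ref{quot.lem}, h-locally on $S$ the stack $\cG$ is a finite disjoint union of classifying stacks of the finite \'etale groups $\Aut(Q_y)$. So $\cG\to S$ is lisse. By construction $Q$ is pulled back from $X\times_S\cG$, and $|X\times_S\cG|=|X|\times_{|S|}|\cG|$ by (\ref{lisse.say}.2). The map from $|X\times_SY|$ to this space factors through $\kappa$. \qed

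\begin{say}[Proof of Theorem~\ref{main.thm}]
Set $P:=X\times_SY$ and $M:=|X|\times_{|S|}|Y|$. Fix a point of $M$ and let $\Phi$ be the fiber of $\kappa$ over it. Write $|X|\to|S|\leftarrow|Y|$ as a cofiltered limit of diagrams $A_i\to C_i\leftarrow A'_i$ of pointed $\pi$-finite spaces. Let $F_i$ and $F'_i$ be the universal covers of the base point components of the fibers of $A_i\to C_i$ and $A'_i\to C_i$. Set
$$
B_i:=S\times_{C_i}\{*\},\qquad X_i:=X\times_{A_i}F_i,\qquad Y_i:=Y\times_{A'_i}F'_i.
$$
Then $X_i\to X\times_SB_i$ and $Y_i\to Y\times_SB_i$ are finite \'etale. Put $M_i:=A_i\times_{C_i}A'_i$. By (\ref{lisse.say}.1), the comparison map of $X_i$ and $Y_i$ over $B_i$ is
$$
|P|\times_{M_i}(F_i\times F'_i)\to M\times_{M_i}(F_i\times F'_i).
$$
In the limit we get $|P|\times_M\tilde M\to\tilde M$, where $\tilde M:=\varprojlim(F_i\times F'_i)$ is simply connected. This map has fiber $\Phi$, and it is an $n$-equivalence on cohomology by Proposition~\ref{coh.prop}.

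By the Serre spectral sequence, the lowest nonzero reduced cohomology group of $\Phi$ is the lowest nonzero cohomology group of the cone. (Here $\tilde H^{-1}(\emptyset)=\Lambda$.) Therefore
$$
\tilde H^m(\Phi,\FF_\ell)=0\quad\mbox{for all $m<n$ and all $\ell$.}
$$
In particular $\Phi$ is nonempty and connected, and we are done if $n=1$.

If $n\geq 2$ then one of $g,h$ is a $1$-fibration. By Lemma~\ref{inj.lem}, $\pi_1(\Phi)$ is a quotient of $\pi_2(M)$, hence abelian. So the lowest nontrivial homotopy group $\pi_m(\Phi)$, if there is one, is a profinite abelian group and has some $\FF_\ell$ as a quotient. Then $H^m(\Phi,\FF_\ell)\neq 0$ by the Hurewicz theorem, thus $m\geq n$. \qed
\end{say}

The case $b=0$ of the theorem has a converse, valid in every characteristic.

\begin{prop}\label{conv.prop}
Let $X\to S$ be a morphism and $a\geq 0$. Assume that $|X_T\times_TY|\to|X_T|\times_{|T|}|Y|$ is $(a+1)$-connected for every $S$-scheme $T$ and every $0$-fibration $Y\to T$. Then $X\to S$ is an $a$-fibration.
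\end{prop}

Proof. Let $V$ be a test scheme, $X'\to X_V$ finite \'etale and $f\in\cO(V)$ a nonzero nonunit. Let $Z\subset V$ be either $(f=0)$ or $(f\neq 0)$, and glue two copies of $V$ along $Z$ to get $Y$. This $Y$ is the base change of a scheme of the same form over some $S$-scheme $T$, which is a $0$-fibration by (\ref{zero.defn}.3).

Passing to the limit and to the cover $X'$, we see that $|X'\times_VY|\to|X'|\times|Y|$ is $(a+1)$-connected. Since $V$ and $Z_{\rm red}$ are test schemes, $\RG(Y)=\Lambda$. So $\RG(X')\to\RG(X'\times_VY)$ is an $(a+1)$-equivalence. By the Mayer--Vietoris sequence its cone is $C[-1]$, where $C$ is the cone of $\RG(X')\to\RG(X'_Z)$. Thus $C\geq a$.

Taking colimits over $f$, we get $a$-equivalences for restriction to the closure of any point $v\in V$, and for restriction to the generic point of $V$. It remains to apply the second statement to the closure of $v$. \qed

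\subsection*{Examples}{\ }

The first example shows that $a+b+1$ cannot be increased, even for flat, projective morphisms over $\CC$.

\begin{exmp}\label{quadric.exmp}
Over $S=\Aff^1_\CC$ with coordinate $t$, consider the families of quadrics
\begin{align*}
X&:=(x_0^2+\cdots+x_a^2=tz^2)\subset\PP^{a+1}_S,\\
Y&:=(y_0^2+\cdots+y_b^2=(t-1)w^2)\subset\PP^{b+1}_S.
\end{align*}
Each has one singular fiber, with one ordinary double point. By (\ref{a.defn}.2) they are an $a$-fibration and a $b$-fibration.

On the usual \'etale site of $S$, let $C$ be the cone of the map from the constant complex $\RG(X)$ to $Rg_*\Lambda$. Define $D$ similarly for $Y$. Since $g$ is smooth over $\CC^*$, we have $\RG(X)=\RG(X_0)$. So $C$ vanishes at $0$, and elsewhere it is the rank $1$ local system of vanishing cycles, placed in degree $a$. Thus $C\otimes D=j_!N[-a-b]$, where $N$ has rank $1$ on $\CC\setminus\{0,1\}$ and $j$ is the inclusion.

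As $\RG(S,C)=\RG(S,D)=0$, the cone of $\RG(X)\otimes\RG(Y)\to\RG(X\times_SY)$ is $\RG(S,C\otimes D)$. The Euler characteristic of $j_!N$ is $-1$, so this cone has cohomology in degree $a+b+1$. Since $|S|$ is contractible, $\kappa$ is not $(a+b+2)$-connected.
\end{exmp}

The second example shows that one cannot omit the assumptions (\ref{main.thm}.1--3).

\begin{exmp}\label{wild.exmp}
Let $k$ be an algebraically closed field of characteristic $p>0$, with an element $\lambda\in k^*$ of infinite order. Set $S:=\spec k[[t]]$. Let $U\subset\PP^1_S$, with coordinate $x$, be the complement of the point $x=\infty$ of the closed fiber. Set $\tilde X:=U\times\PP^1_y$. Its closed fiber $\Aff^1_x\times\PP^1_y$ contains the closed curve $D:=(y(y-x)=0)$. Pinching $D$ along the finite morphism
$$
x+(\lambda-1)y:D\to\Aff^1_k
$$
gives a finite surjection $\tilde X\to X$ to a scheme of finite type over $S$ \cite[Thm.5.4]{fer}. It identifies the points $(x,x)$ and $(\lambda x,0)$ of the closed fiber.

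\medskip
{\it Claim \ref{wild.exmp}.1.} $X_V$ is connected and simply connected for every test scheme $V$. Hence $X\to S$ is a $1$-fibration.
\medskip

Proof. The scheme $\tilde X_V$ is normal and irreducible. Take a finite \'etale cover of $X_V$. We first show that it is trivial on $\tilde X_V$, which can be checked on the generic fiber. If $t\neq 0$ on $V$, that fiber is $\PP^1\times\PP^1$. Otherwise it is $\Aff^1\times\PP^1$, and the cover comes from a cover $E\to\Aff^1$. The gluing lifts $x\mapsto\lambda x$ to an automorphism of $E$. Some power of it preserves each component of the smooth compactification of $E$ and fixes all points over $0$ and $\infty$. An automorphism of infinite order of a smooth, connected, projective curve has at most two fixed points. So each component has degree $1$.

Finally, $\tilde X_V\times_{X_V}\tilde X_V$ is connected, since its parts outside the diagonal meet the diagonal along $x=0$. The descent datum is therefore trivial too. \qed

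\medskip
{\it Claim \ref{wild.exmp}.2.} The map $\kappa:|X\times_SX|\to|X|\times_{|S|}|X|$ is not $3$-connected.
\medskip

Proof. Let $X^\circ\subset X$ be the open set where $x\neq\infty$; it contains the closed fiber. Then $X\times_SX$ is covered by its generic fiber and by $X^\circ\times_SX^\circ$. The function $x_1x_2/t$ on their intersection gives a class in $H^1(X\times_SX,\cO)$. Let $\alpha\in H^2(X\times_SX,\FF_p)$ be its image under the Artin--Schreier boundary map.

For $j=0,1$ define $\phi_j:U\to X\times_SX$ by $x\mapsto\bigl((x,\infty),(j,\infty)\bigr)$. Then $\phi_j^*\alpha$ is the boundary of
$$
[jx/t]\in H^1(U,\cO)=k((t))[x]\big/\bigl(k((t))+k[[t]][x]\bigr).
$$
So $\phi_0^*\alpha=0$. If also $\phi_1^*\alpha=0$, then $[x/t]=[f^p-f]$ for a polynomial $f=\sum f_ix^i$. Modulo $k[[t]]$ this gives $f_1\equiv-1/t$ and $f_{pi}\equiv f_i^p$ for $i\geq 1$. Then $f_{p^m}\neq 0$ for all $m$, which is impossible.

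On the other hand, $|S|$ is contractible and $X$ is connected, so $\kappa\circ\phi_0$ and $\kappa\circ\phi_1$ are homotopic. Thus $\alpha$ is not in the image of $\kappa^*$, whereas a $3$-connected map is bijective on $H^2$. \qed
\end{exmp}

\end{document}
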